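\documentclass{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{proposition*}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diam}{diam}
\newcommand{\defn}[1]{\emph{#1}}

\title[Persistent Steenrod squares and persistent homology]{An elementary comparison of persistent \\ Steenrod squares and persistent homology}
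\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Medina-Mardones and Zhou proved that persistent Steenrod squares separate a round real projective space from a wedge of round spheres better than persistent homology does: the respective interleaving distances are at least $\pi/3$ and less than $\pi/4$.
	This paper gives a short proof from first principles, which also lowers the second constant to $\pi/6$, the best bound valid in all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The persistent homology of Vietoris--Rips filtrations gives lower bounds for the Gromov--Hausdorff distance \cite{CSO14}.
These bounds can be weak when the spaces compared have the same homology, and one then looks for finer invariants, such as the persistent Steenrod squares of \cite{LMT22}.
Medina-Mardones and Zhou \cite{MMZ25} developed the general theory of persistent cohomology operations.
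Their main theorem exhibits pairs of spaces for which these operations give strictly better bounds than persistent homology does in any degree.

In this paper we prove a stronger form of that theorem using the triangle inequality and textbook algebraic topology.

\medskip
Let $\theta \colon \rH^\ell \to \rH^m$ be a \textit{linear cohomology operation}, that is, a natural linear map between the cohomology groups of CW complexes with coefficients in a field.
Taking its image and kernel along the Vietoris--Rips filtration of a metric space $\cX$ gives persistence modules $\img_\theta^\VR(\cX)$ and $\Ker_\theta^\VR(\cX)$.
Persistent homology is denoted by $\rH_m^\VR(\cX)$, and the interleaving distance by $\di$.

\medskip\noindent\textsc{The comparison theorem.}
Let $\bS^n$ be the unit sphere and let $\rp^n$ be the antipodal quotient of the sphere of radius $2$.
With their geodesic distances, both have diameter $\pi$.
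Give $\bS_{\rp^n} = \bS^1 \vee \dots \vee \bS^n$ the gluing metric.

\begin{introtheorem}\label{thm:main}
	Let $n \geq 1$ and take coefficients in $\Ftwo$.
	\begin{enumerate}
		\item For every $m \geq 0$,
		\[
		\di\big(\rH_m^\VR(\rp^n),\, \rH_m^\VR(\bS_{\rp^n})\big) \leq \frac{\pi}{6}.
		\]
		\item If $0 < k \leq m \leq n$ and $\binom{m-k}{k}$ is odd, then $\Sq^k \colon \rH^{m-k} \to \rH^m$ satisfies
		\[
		\di\big(\img_{\Sq^k}^\VR(\rp^n),\, \img_{\Sq^k}^\VR(\bS_{\rp^n})\big) = \frac{\pi}{3}.
		\]
		For every $n > 1$ this applies to $k = 1$ and $m = 2$.
	\end{enumerate}
\end{introtheorem}

Write $\zeta_n = \arccos\big(\frac{-1}{n+1}\big)$.
The theorem of \cite[\S5.2]{MMZ25} is this statement with the bound $\frac{\pi - \zeta_n}{2}$ in (1), which lies strictly between $\frac{\pi}{6}$ and $\frac{\pi}{4}$ for $n > 1$, and with the inequality $\geq$ in (2).
We prove Theorem~\ref{thm:main} in \S\ref{ss:main proof}, and show in \S\ref{ss:sharp} that no constant smaller than $\frac{\pi}{6}$ works for all $n$.
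Each of the distances above is at most twice the Gromov--Hausdorff distance (\S\ref{ss:stability}).
So, for $n > 1$, the estimate given by Steenrod squares is at least twice the one given by mod $2$ persistent homology.

\medskip\noindent\textsc{The argument.}
The proof has three main ingredients.
\begin{enumerate}
	\item[(i)] Averaging unit vectors identifies the homology of $\VR_r(\bS^n)$ for $r \leq \frac{\pi}{2}$, and that of $\VR_r(\rp^n)$ for $r \leq \frac{2\pi}{3}$ (\S\ref{ss:small}).
	Only acute angles occur at these scales, and one computation treats both spaces.
	\item[(ii)] An inclusion $\VR_s \to \VR_t$ is null-homotopic if every point can be moved by at most $t-s$ into a fixed set of diameter less than $t$ (\S\ref{ss:contraction}).
	\item[(iii)] Two modules that agree at small scales, and whose classes are short-lived afterwards, have an explicit interleaving: use the given identification while it is defined, and zero from then on (\S\ref{ss:upper}).
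\end{enumerate}
The key choice is the set used in (ii) for spheres.
A pole together with the parallel at distance $\frac{2\pi}{3}$ from it has diameter $\frac{2\pi}{3}$ and comes within $\frac{\pi}{3}$ of every point, in every dimension.
Because of this set, we never need to compute the homology of a wedge summand at a scale beyond $\frac{\pi}{2}$.

\section*{Related work}

\subsection*{The original proof}

The argument of \cite{MMZ25} locates the endpoints of the bars born at $0$, confines all other bars to $(\zeta_n, \pi]$, and estimates bottleneck distances.
It uses the sharp form of Hausmann's theorem for spheres and the comparison with Kuratowski neighborhoods \cite{LMO24}, Katz's filling radii of spheres and projective spaces \cite{Kat83}, and the isometry theorem for q-tame modules.
It also uses an induction along $\rp^1 \subset \rp^2 \subset \dotsb$ that rests on results about group actions and metric thickenings \cite{AAF18, AHP22, Gil24}.
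None of these is an input to our proof of Theorem~\ref{thm:main}.

\subsection*{Small scales}

The homotopy types underlying (i) are due to Hausmann \cite{Hau95} for spheres, and to Adams, Heim and Peterson \cite{AHP22} for projective spaces.
The direct proof given here combines the lifting of simplices in \cite{AHP22} with the averaging map and linear homotopy of \cite{AAF18}.
We return to the simplicial complex by a partition of unity, a standard device that is used for metric thickenings in \cite{AMMW24}.

\subsection*{Spread}

Statement (ii) is Katz's argument for bounding the filling radius by the \textit{spread} \cite{Kat83}, in the simplicial form given by Lim, M\'emoli and Okutan \cite[\S9]{LMO24}.
The spread controls the diameter and the covering radius of a subset by a single number, whereas we keep the two apart.
Our uses of a ball (\S\ref{ss:three sets}) and of a regular simplex (\S\ref{ss:sharp}) correspond to Katz's upper bounds for the spread.
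Configurations made of a pole and points on parallels go back to Lov\'asz \cite{Lov83} and Katz \cite{Kat89}, and M\'emoli and Wang \cite{MW26} study them as critical points of the diameter.
We do not know of an earlier use of the covering radius of a pole and a parallel to bound persistence.

\subsection*{Recent developments}

M\'emoli and Zhou \cite{MZ25} obtain the lower bound $\frac{\pi}{3}$ for the same pair of spaces from persistent topological complexity and related invariants, relying on \cite{AHP22, LMO24}.
By changing the metrics they also construct pairs that these invariants distinguish and whose persistent homologies are isomorphic.
The paper \cite{MW26} gives a new proof of the sharp Hausmann theorem for spheres through nonsmooth critical point theory.

\section{Persistence and Vietoris--Rips filtrations}

In this section we fix conventions and prove the formal statements we need.
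Homology and cohomology are reduced, have coefficients in a fixed field, and are taken to be zero on the empty space.

\subsection{Interleavings}

\subsubsection{}

A \defn{persistence module} $V$ is a functor from the poset $\R$ to vector spaces, with structure maps $V_{s,t} \colon V_s \to V_t$ for $s \leq t$.
It is \defn{constant} on an interval if its structure maps within that interval are isomorphisms.
For $\delta \geq 0$, a \defn{$\delta$-interleaving} of $V$ and $W$ consists of maps $\phi_r \colon V_r \to W_{r+\delta}$ and $\psi_r \colon W_r \to V_{r+\delta}$, natural in $r$, with
\[
\psi_{r+\delta}\, \phi_r = V_{r,r+2\delta}
\quad\text{and}\quad
\phi_{r+\delta}\, \psi_r = W_{r,r+2\delta}.
\]
The infimum of the $\delta$ for which one exists is $\di(V,W)$.
For contravariant modules, such as those coming from cohomology, all arrows are reversed.

\subsubsection{}\label{ss:upper}

The upper bound for homology will come from the following construction.

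\begin{lemma*}
	Let $a \in \R$ and $\delta > 0$.
	Suppose that the restrictions of $V$ and $W$ to $(-\infty, a]$ are isomorphic, and that for $U = V$ and $U = W$,
	\begin{equation}\label{eq:vanishing}
		U_{s,t} = 0
		\quad\text{whenever } t > a + \delta \text{ and either } s \leq a \text{ or } t - s \geq 2\delta.
	\end{equation}
	Then $V$ and $W$ are $\delta$-interleaved.
\end{lemma*}

\begin{proof}
	Identify $V$ and $W$ on $(-\infty, a]$.
	Set $\phi_r = W_{r,r+\delta}$ and $\psi_r = V_{r,r+\delta}$ for $r \leq a$, and $\phi_r = 0$ and $\psi_r = 0$ for $r > a$.

	Naturality of $\phi$ with respect to $r \leq r'$ is clear unless $r \leq a < r'$.
	In that case it reads $W_{r,r'+\delta} = 0$, which holds by \eqref{eq:vanishing}.
	The identity $\psi_{r+\delta}\, \phi_r = V_{r,r+2\delta}$ is clear if $r + \delta \leq a$.
	If $r + \delta > a$, its left side is zero by definition and its right side is zero by \eqref{eq:vanishing}.
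	The remaining conditions follow by symmetry.
\end{proof}

\subsubsection{}\label{ss:lower}

The lower bound for operations will come from a single scale.

\begin{lemma*}
	Let $V$ and $W$ be both covariant or both contravariant, and let $b > 0$.
	If $V_{s,t} \neq 0$ for all $0 < s \leq t \leq b$ and $W_{b/2} = 0$, then $\di(V,W) \geq \frac{b}{2}$.
\end{lemma*}

\begin{proof}
	A $\delta$-interleaving with $\delta < \frac{b}{2}$ would factor the non-zero map $V_{b/2-\delta,\, b/2+\delta}$ through $W_{b/2}$.
\end{proof}

\subsection{Vietoris--Rips filtrations and stability}

\subsubsection{}\label{ss:linear}

The simplices of the complex $\VR_r(\cX)$ are the non-empty finite sets $\sigma \subseteq \cX$ with $\diam \sigma < r$.
In particular, it is empty for $r \leq 0$.
We identify complexes and simplices with their geometric realizations.
If $F$ is one of the homotopy invariant functors $\rH_m$, $\img_\theta$ or $\Ker_\theta$, then $F^\VR(\cX)$ is the module $r \mapsto F(\VR_r(\cX))$.

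We will use the following standard fact.
If $u, v \colon K \to L$ are continuous maps between simplicial complexes, and $u(z)$ and $v(z)$ lie in a common simplex for every $z$, then $(1-\tau)u + \tau v$ is a homotopy from $u$ to $v$.
It is continuous because, over each closed simplex of $K$, it involves only finitely many vertices of $L$.

\subsubsection{}\label{ss:wedge}

Let $\cX \vee \cY$ be a wedge of pointed metric spaces, with wedge point $*$.
Its \defn{gluing metric} extends the given metrics by $d(x,y) = d(x,*) + d(*,y)$ for $x \in \cX$ and $y \in \cY$.
The next statement is known \cite{AAG20, MMZ25}, and we include a proof.

\begin{lemma*}
	For $F$ as in \S\ref{ss:linear}, we have $F^\VR(\cX \vee \cY) \cong F^\VR(\cX) \oplus F^\VR(\cY)$.
\end{lemma*}

\begin{proof}
	For $r > 0$, let $K = \VR_r(\cX \vee \cY)$, let $L = \VR_r(\cX) \vee \VR_r(\cY)$, and let $C$ be the closed star of $*$ in $K$.
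	A simplex not in $L$ has vertices in both summands, so each of its vertices is at distance less than $r$ from $*$.
	Hence $K = L \cup C$.
	Both $C$ and $L \cap C$ are cones with apex $*$, so $\rH_*(K,L) \cong \rH_*(C, L \cap C) = 0$.
	Thus the inclusions of $\VR_r(\cX)$ and $\VR_r(\cY)$ split the homology and cohomology of $K$ as direct sums.
	Maps induced by these inclusions commute with $\theta$ and with the structure maps.
\end{proof}

\subsubsection{}\label{ss:stability}

Stability is needed only to read Theorem~\ref{thm:main} as a comparison of Gromov--Hausdorff estimates.
For operations it is proved in \cite{MMZ25} through the homotopy interleaving distance; see also \cite{GL19}.
The contiguity argument of \cite{CSO14} gives it directly, in the same spirit as \cite{MZ25}.

\begin{proposition*}
	For metric spaces $\cX$ and $\cY$, and $F$ as in \S\ref{ss:linear},
	\[
	\di\big(F^\VR(\cX),\, F^\VR(\cY)\big) \leq 2\, \dgh(\cX, \cY).
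	\]
\end{proposition*}

\begin{proof}
	Given $\delta > 2\, \dgh(\cX,\cY)$, embed both spaces isometrically in a third at Hausdorff distance less than $\frac{\delta}{2}$.
	Choose functions $u \colon \cX \to \cY$ and $v \colon \cY \to \cX$ that move every point by less than $\frac{\delta}{2}$.
	They induce simplicial maps from scale $r$ to scale $r + \delta$ that commute with the inclusions.
	If $\sigma$ is a simplex of $\VR_r(\cX)$, then $\sigma \cup vu(\sigma)$ is a simplex of $\VR_{r+2\delta}(\cX)$.
	So $vu$ is homotopic to the inclusion, and likewise for $uv$.
	Applying $F$ gives a $\delta$-interleaving.
\end{proof}

\section{Spheres and projective spaces}

This section contains the geometric part of the proof.
Spheres and projective spaces have dimension at least $1$ and diameter $\pi$.

\subsection{Small scales}

\subsubsection{}\label{ss:reconstructed}

We say that a closed Riemannian manifold $\cM$ is \defn{reconstructed up to $b > 0$} if there is a continuous map $\VR_b(\cM) \to \cM$ whose restriction to $\VR_r(\cM)$ is a homology isomorphism for every $0 < r \leq b$.
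Since we work over a field, these restrictions are also cohomology isomorphisms.
Hence, for $F$ as in \S\ref{ss:linear}, the module $F^\VR(\cM)$ is constant on $(0,b]$ with value $F(\cM)$.

\subsubsection{}\label{ss:small}

Write $\angle(x,y)$ for the angle between unit vectors.
This is the distance in $\bS^n$, and the distance in $\rp^n$ is $d([x],[y]) = 2\min\{\angle(x,y), \angle(x,-y)\}$.

\begin{lemma*}
	The sphere $\bS^n$ is reconstructed up to $\frac{\pi}{2}$, and $\rp^n$ is reconstructed up to $\frac{2\pi}{3}$.
\end{lemma*}

\begin{proof}
	Let $(\cM, b)$ be $(\bS^n, \frac{\pi}{2})$ or $(\rp^n, \frac{2\pi}{3})$, and let $\sigma$ be a simplex of $\VR_b(\cM)$.
	We claim that its vertices are represented by unit vectors $x_0, \dots, x_q$ with positive pairwise inner products.
	For the sphere this is immediate.
	For $\rp^n$, choose representatives with $\angle(x_0,x_i) < \frac{\pi}{3}$.
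	Then $\angle(x_i,x_j) < \frac{2\pi}{3}$, so $\angle(x_i,-x_j) > \frac{\pi}{3}$, and $d([x_i],[x_j]) < \frac{2\pi}{3}$ forces $\angle(x_i,x_j) < \frac{\pi}{3}$.
	Representatives with positive pairwise inner products are unique up to a common sign.

	\smallskip\noindent\textit{The map.}
	For $z \in \sigma$ with barycentric coordinates $\lambda_i$, put $v = \sum \lambda_i x_i \in \R^{n+1}$.
	For each $j$ we have $\langle v, x_j \rangle \geq \min_i \langle x_i, x_j \rangle > 0$.
	So $0 < |v| \leq 1$, and
	\[
	\big\langle v/|v|,\, x_j \big\rangle \geq \min_i\, \langle x_i, x_j \rangle.
	\]
	Let $f(z) \in \cM$ be the point represented by $v/|v|$.
	These formulas agree on common faces, so they define a continuous map $f \colon \VR_b(\cM) \to \cM$.
	By the last inequality,
	\begin{equation}\label{eq:close}
		d(f(z), x) \leq \diam \sigma
		\quad\text{for every point } z \text{ and every vertex } x \text{ of } \sigma.
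	\end{equation}
	Fix $0 < r \leq b$ and restrict $f$ to $\VR_r(\cM)$.

	\smallskip\noindent\textit{Surjectivity.}
	For $0 < \epsilon \leq r$, cover $\cM$ by finitely many open balls of radius $\frac{\epsilon}{2}$, and take a subordinate partition of unity $(\rho_w)$ indexed by their centers.
	The centers $w$ with $\rho_w(y) > 0$ satisfy $d(w,y) < \frac{\epsilon}{2}$, so they span a simplex of diameter less than $\epsilon$.
	Using the $\rho_w(y)$ as barycentric coordinates defines a continuous map $g_\epsilon \colon \cM \to \VR_r(\cM)$.
	By \eqref{eq:close},
	\[
	d(f g_\epsilon(y), y) < \epsilon + \tfrac{\epsilon}{2} \leq \pi.
	\]
	Points of $\cM$ at distance less than $\pi$ are joined by a unique shortest geodesic, which depends continuously on them.
	Hence $f g_\epsilon$ is homotopic to the identity, and $f_*$ is surjective.

	\smallskip\noindent\textit{Injectivity.}
	A homology class $c$ of $\VR_r(\cM)$ comes from a finite subcomplex $K$.
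	Choose $0 < \epsilon \leq r$ so that all simplices of $K$ have diameter at most $r - \epsilon$.
	Let $z$ be a point of a simplex $\sigma$ of $K$.
	If $x$ is a vertex of $\sigma$ and $\rho_w(f(z)) > 0$, then \eqref{eq:close} gives $d(w,x) < \frac{\epsilon}{2} + (r - \epsilon) < r$.
	So $z$ and $g_\epsilon f(z)$ lie in a common simplex of $\VR_r(\cM)$.
	By \S\ref{ss:linear}, the inclusion of $K$ is homotopic to $g_\epsilon f|_K$, and $c = (g_\epsilon)_* f_*(c)$.
	Thus $f_*(c) = 0$ implies $c = 0$.
\end{proof}

\subsection{Large scales}

\subsubsection{}\label{ss:contraction}

A subset $A$ of a metric space is \defn{$\eta$-dense} if every point is at distance at most $\eta$ from some point of $A$.

\begin{lemma*}
	Let $0 < s \leq t$.
	If $\cX$ has a non-empty $(t-s)$-dense subset $A$ with $\diam A < t$, then the inclusion $\VR_s(\cX) \to \VR_t(\cX)$ is null-homotopic.
\end{lemma*}

\begin{proof}
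	Choose $u \colon \cX \to A$ moving every point by at most $t - s$.
	If $d(x,y) < s$, then $d(x,u(y)) < t$ and $d(u(x),u(y)) < t$.
	So $\sigma \cup u(\sigma)$ is a simplex of $\VR_t(\cX)$ for every simplex $\sigma$ of $\VR_s(\cX)$, and the inclusion is homotopic to the simplicial map defined by $u$.
	This map factors through $\VR_t(A)$, which is the full simplex on $A$ and hence contractible.
\end{proof}

\subsubsection{}\label{ss:three sets}

We apply this to three subsets.

\begin{lemma*}
	Let $\cM$ be a closed connected Riemannian manifold of diameter at most $\pi$.
	Let $0 < s \leq t$ with $t > \frac{2\pi}{3}$.
	The inclusion $\VR_s(\cM) \to \VR_t(\cM)$ is null-homotopic in each of the following cases:
	\begin{enumerate}
		\item[(a)] $t > \pi$;
		\item[(b)] $t - s \geq \frac{2\pi}{3}$;
		\item[(c)] $t - s \geq \frac{\pi}{3}$ and $\cM = \bS^n$.
	\end{enumerate}
\end{lemma*}

\begin{proof}
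	(a) Take $A = \cM$.

	\smallskip (b) Take the closed ball of radius $\frac{\pi}{3}$ about a point $p$.
	It has diameter at most $\frac{2\pi}{3}$, and following a shortest geodesic towards $p$ shows that it is $\frac{2\pi}{3}$-dense.

	\smallskip (c) Fix $p \in \bS^n$ and take
	\[
	A = \{p\} \cup \big\{x \in \bS^n \mid d(x,p) = \tfrac{2\pi}{3}\big\}.
	\]
	The points of $A$ other than $p$ are at distance $\frac{\pi}{3}$ from $-p$, so $\diam A = \frac{2\pi}{3}$.
	Every point of $\bS^n$ lies on a meridian from $p$ to $-p$.
	This is an isometric copy of $[0,\pi]$ that meets $A$ at $0$ and $\frac{2\pi}{3}$, so $A$ is $\frac{\pi}{3}$-dense.
\end{proof}

\section{Gromov--Hausdorff estimates}

We now combine the preceding lemmas.
The argument uses little about $\rp^n$, so we state it for a general manifold.
The case needed for Theorem~\ref{thm:main} is $b = \frac{2\pi}{3}$.

\subsection{General estimates}

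\subsubsection{}\label{ss:general}

Let $\cM$ be a closed connected Riemannian manifold of diameter at most $\pi$.
Let $\bS_\cM$ be the finite wedge of unit spheres whose homology is isomorphic to that of $\cM$.

\begin{theorem*}
	Suppose that $\cM$ is reconstructed up to $b$, where $\frac{\pi}{2} < b \leq \frac{2\pi}{3}$.
	\begin{enumerate}
		\item For every $m \geq 0$,
		\[
		\di\big(\rH_m^\VR(\cM),\, \rH_m^\VR(\bS_\cM)\big) \leq \frac{\pi - b}{2} < \frac{\pi}{4}.
		\]
		\item If $\theta \colon \rH^\ell \to \rH^m$ is a linear cohomology operation with $\ell \neq m$ that is non-zero on $\cM$, then
		\[
		\di\big(\img_\theta^\VR(\cM),\, \img_\theta^\VR(\bS_\cM)\big) \geq \frac{b}{2} > \frac{\pi}{4}.
		\]
	\end{enumerate}
\end{theorem*}

\begin{proof}
	By \S\ref{ss:wedge}, each module of $\bS_\cM$ is the direct sum of the corresponding modules of its spheres.
	By \S\ref{ss:small}, each of these spheres is reconstructed up to $\frac{\pi}{2}$.

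	\smallskip (1)
	We apply \S\ref{ss:upper} with $a = \frac{\pi}{2}$ and $\delta = \frac{\pi - b}{2} \geq \frac{\pi}{6}$.
	Both modules vanish on $(-\infty,0]$ and are constant on $(0,a]$ with value $\rH_m(\cM)$, so they are isomorphic on $(-\infty,a]$.
	It remains to check \eqref{eq:vanishing} for $U = \rH_m^\VR(\cX)$, where $\cX$ is $\cM$ or a unit sphere.
	Let $s$ and $t$ be as in \eqref{eq:vanishing}.
	Then $t > \frac{2\pi}{3}$, and we may assume $s > 0$.

	If $\cX$ is reconstructed up to $s$, put $s' = \min\{s,\, t - \frac{2\pi}{3}\}$.
	Then $U_{s',s}$ is an isomorphism, and $U_{s',t} = 0$ by \S\ref{ss:three sets}(b).
	So $U_{s,t} = 0$.

	Otherwise $s > a$, and therefore $t - s \geq 2\delta \geq \frac{\pi}{3}$.
	If $\cX$ is a unit sphere, then $U_{s,t} = 0$ by \S\ref{ss:three sets}(c).
	If $\cX = \cM$, then $s > b$, so $t > b + 2\delta = \pi$ and $U_{s,t} = 0$ by \S\ref{ss:three sets}(a).

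	\smallskip (2)
	The module $\img_\theta^\VR(\cM)$ is constant and non-zero on $(0,b]$.
	The cohomology of a sphere lies in a single degree, so $\theta$ is zero on it.
	Hence $\img_\theta^\VR(\bS_\cM)$ vanishes at $\frac{b}{2} < \frac{\pi}{2}$, and \S\ref{ss:lower} applies.
\end{proof}

\subsubsection{}

This theorem also contains the conditional comparison of \cite[\S5.1]{MMZ25}.
The first hypothesis there says that the $n$-manifold $\cM$ includes as a homotopy equivalence into its $r$-neighborhood in $\mathrm{L}^\infty(\cM)$ for $0 < r < \frac{\zeta_n}{2}$.
That neighborhood is homotopy equivalent to $\VR_{2r}(\cM)$, compatibly up to homotopy with the inclusions \cite[Theorem~4.1]{LMO24}.
So $\cM$ is reconstructed up to any $b \in (\frac{\pi}{2}, \zeta_n)$.
The third hypothesis there supplies $\theta$, and the second, which bounds the homological radii, is not needed.

\subsection{Real projective spaces}

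\subsubsection{}\label{ss:main proof}

From now on the field is $\Ftwo$.
The unreduced cohomology ring of $\rp^n$ is $\Ftwo[\alpha]/(\alpha^{n+1})$ with $\alpha$ of degree $1$, and $\Sq^k(\alpha^\ell) = \binom{\ell}{k}\alpha^{\ell+k}$ \cite[\S\S3.2, 4.L]{Hat02}.
In particular, the wedge associated with $\rp^n$ is $\bS^1 \vee \dots \vee \bS^n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By \S\ref{ss:small}, we can apply \S\ref{ss:general} to $\rp^n$ with $b = \frac{2\pi}{3}$.
	This gives (1).
	It also gives the lower bound $\frac{\pi}{3}$ in (2), because $\Sq^k(\alpha^{m-k}) = \alpha^m \neq 0$.

	By \S\ref{ss:three sets}(b) and \S\ref{ss:wedge}, the structure maps between $r$ and $r + \frac{2\pi}{3}$ vanish for every $r$ in both modules of (2).
	So the zero maps form a $\frac{\pi}{3}$-interleaving, and equality holds.
\end{proof}

For $n > 1$, stability now gives $\dgh(\rp^n, \bS_{\rp^n}) \geq \frac{\pi}{6}$ from Steenrod squares, while mod $2$ persistent homology gives at most $\frac{\pi}{12}$.
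As in \cite{MMZ25}, the point is the comparison between the two invariants, since the diameters alone give the larger bound $\frac{\pi}{2}$.
We end with two complements.

\subsubsection{}

The lower bound $\frac{\pi}{3}$ can also be obtained from kernels.
Let $n > 1$ and let $\theta$ be $\Sq^1 \colon \rH^1 \to \rH^2$.
The circle $\bS^1$ is isometric to $\rp^1$, so it is reconstructed up to $\frac{2\pi}{3}$.
The summand $\Ker_\theta^\VR(\bS^1)$ of $\Ker_\theta^\VR(\bS_{\rp^n})$ is therefore constant and non-zero on $(0, \frac{2\pi}{3}]$, an interval on which $\Ker_\theta^\VR(\rp^n)$ vanishes.
By \S\ref{ss:lower},
\[
\di\big(\Ker_\theta^\VR(\rp^n),\, \Ker_\theta^\VR(\bS_{\rp^n})\big) \geq \frac{\pi}{3}.
\]

\subsubsection{}\label{ss:sharp}

Since $\zeta_m$ decreases to $\frac{\pi}{2}$, the next statement shows that $\frac{\pi}{6}$ is the least constant for which Theorem~\ref{thm:main}(1) holds for all $n$ and $m$.

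\begin{proposition*}
	For $1 \leq m \leq n$,
	\[
	\di\big(\rH_m^\VR(\rp^n),\, \rH_m^\VR(\bS_{\rp^n})\big) \geq \frac{2\pi}{3} - \zeta_m.
	\]
\end{proposition*}

\begin{proof}
	Call the two modules $V$ and $W$, and suppose that they are $\delta$-interleaved with $\delta < \frac{2\pi}{3} - \zeta_m$.
	Put $s = \frac{\pi}{3} + \delta$ and $t = \frac{2\pi}{3} - \delta$, so that $s < \frac{\pi}{2} < \zeta_m < t$.
	The non-zero map $V_{\pi/3,\, 2\pi/3}$ factors through $W_{s,t}$.

	The vertices of a regular $(m+1)$-simplex inscribed in $\bS^m$ form a set of diameter $\zeta_m$.
	They sum to zero, so this set is $\frac{\pi}{2}$-dense.
	Put $s' = t - \frac{\pi}{2}$, which lies in $(0,s)$.
	Only the summand $\bS^m$ contributes to $W_{s'}$, so $W_{s',t} = 0$ by \S\ref{ss:contraction}.
	Since $W_{s',s}$ is an isomorphism, $W_{s,t} = 0$, a contradiction.
\end{proof}

\end{document}
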